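\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}

\title{The Number of Fourier Modes Needed to Stabilize\\
the Two-dimensional Navier--Stokes Equations\\
-- A Quadratic Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many low Fourier modes must be controlled in order to stabilize all steady solutions of the two-dimensional periodic Navier--Stokes equations with viscosity $\nu$ and velocity gradient at most $\alpha$. The linear feedback of Azouani and Titi does this with $O(\alpha/\nu)$ modes. We prove that no control law of any kind improves this order. There are smooth steady flows, and arbitrarily small perturbations of them, which leave a fixed neighborhood under every control acting on the lowest $c\,\alpha/\nu$ modes, however large the control may be. This holds although a fixed number of modes makes the equations globally approximately controllable at every viscosity. For any fixed finite family of smooth controllers, localized or not, we show that the same flows amplify perturbations by more than any power of the Reynolds number. The proofs rest on a second-order response to the control that always has the same sign.
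\end{abstract}

\noindent{\bf Keywords.} Navier--Stokes equations, feedback control, determining modes, degenerate forcing, quadratic obstruction.\\
{\bf Mathematics Subject Classification (2020):} 35Q30, 76D55, 93B52, 93C20, 93D15.

\section{Introduction}

The long-time behavior of the two-dimensional Navier--Stokes equations is governed by finitely many degrees of freedom: finitely many Fourier modes are determining \cite{FP,JT}, and the global attractor has finite dimension \cite{CFT}. Azouani and Titi \cite{AT} turned this principle into a feedback scheme, which also underlies the data assimilation algorithm of \cite{AOT}. Their model problem is a one-dimensional reaction-diffusion equation with growth rate $\alpha$ and diffusivity $\nu$, for which the scheme uses about $\sqrt{\alpha/\nu}$ controllers. This is also the number of unstable modes, and on this ground they remark that so many controllers are needed \cite[Remark 2.1]{AT}. In two dimensions the corresponding number is $\alpha/\nu$.

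For the Navier--Stokes equations, stabilization by finitely many controllers is well developed when the controllers are chosen according to the target flow, or according to its size (see, e.g., \cite{BT,BRS,RS}). Minimal numbers of such adapted controllers are known for the linearized equations \cite{BaT}; see also \cite{Opt} for a recent semiglobal result. Controllability theory suggests that the nonlinear term could do much more. Agrachev and Sarychev \cite{AS1,AS2} proved that a fixed finite set of Fourier modes, independent of the viscosity, steers any state arbitrarily close to any other. This was extended to three dimensions in \cite{Sh}, and for localized controllers we refer to \cite{Ag,Loc}. One may therefore ask whether a suitable nonlinear feedback can stabilize every steady flow with far fewer than $\alpha/\nu$ modes, perhaps with a bounded number. We know of no earlier lower bound that excludes this.

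In this paper we show that the answer is negative. We consider, on $\T=(\R/2\pi\Z)^2$, the system
\begin{equation}\label{NS}
\frac{\partial u}{\partial t}-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f+\eta(t),\qquad \nabla\cdot u=0,
\end{equation}
where all fields have zero mean. The control $\eta$ takes values in the space $E_\kappa$ of divergence-free fields with wave numbers $0<|k|\le\kappa$, whose dimension is of order $\kappa^2$. Let $v$ be a smooth steady solution for $\eta=0$, with $\|\nabla v\|_{L^\infty}\le\alpha$. The ratio $\alpha/\nu$ plays the role of a Reynolds number.

Linearization does not decide the question. If $v$ and one of its unstable modes have period $2\pi/M$, with $M>\kappa$, then this mode does not feel the control in the linearized equation. But consider the two systems
\[
\dot a=\eta,\quad \dot y=y+a^3,\qquad\hbox{and}\qquad \dot a=\eta,\quad \dot y=y+a^2 .
\]
They have the same linearization, which is not stabilizable. The first is stabilized by a continuous feedback \cite{Ka}, whereas in the second every solution with $y(0)>0$ escapes. Our aim is to construct steady flows near which \eqref{NS} behaves like the second system, for all of the controlled modes at once. The main result, Theorem \ref{thm:main}, says the following.

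\begin{quote}
{\em If $1\le\kappa\le c\sqrt{\alpha/\nu}$, there are a smooth steady flow $v$ with $\|\nabla v\|_{L^\infty}\le\alpha$, a smooth field $\varphi\neq0$ and $\delta>0$ with this property. For every smooth $w_0$ with $(w_0,\varphi)>0$ and all small $\sigma>0$, the solution starting at $v+\sigma w_0$ leaves the $L^2$ ball of radius $\delta$ about $v$, for every control with values in $E_\kappa$.}
\end{quote}

Since the Azouani--Titi feedback stabilizes globally when $\kappa\ge\sqrt{2\alpha/\nu}$, its number of modes has optimal order among all control laws. In Theorem \ref{thm:gen} we prove a quantitative version for arbitrary smooth controllers.

The mechanism is simple to describe. A large-scale motion sweeps a small-scale flow past the steady force that maintains it. This weakens the small-scale flow, whatever the direction of the motion. We place such small-scale flows in a stagnant strip of an unstable shear flow, at points where their Reynolds stress holds back the unstable mode. Any use of the control then pushes that mode in the same direction.

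The effect of sweeping on Reynolds stresses is familiar from the work of Frisch, She and Sulem \cite{FSS}. Quadratic drifts are a classical obstruction to local controllability \cite{Su}. For partial differential equations with a scalar control they were studied in, e.g., \cite{Ma,BM,CKN,NT}, and our use of a Fourier transform in time is in the spirit of the last two papers. Here the drift must have a sign on an infinite time interval, for a number of controls that grows with the Reynolds number, and with no bound on their size.

Section \ref{sec:feedback} fixes the notation and recalls the feedback scheme. Sections \ref{sec:shear} and \ref{sec:flow} construct the steady flow. Section \ref{sec:nonlinear} treats the nonlinear equations, and Section \ref{sec:general} treats general controllers.

\section{Fourier modes feedback control}\label{sec:feedback}

On a flat two-dimensional torus, $H$ denotes the space of square integrable, divergence-free vector fields of zero mean. It is complexified in spectral arguments. We let $\langle\cdot\rangle$ be the spatial average, and put
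\[
(u,w)=\langle u\cdot\overline w\rangle,\qquad \|u\|^2=(u,u),\qquad \|u\|_j=\|(1-\Delta)^{j/2}u\| .
\]
These quantities do not change when a periodic field is viewed on a larger torus. With $\mathbb P$ the orthogonal projection onto $H$, let
\[
B(u,w)=\mathbb P(u\cdot\nabla w),\qquad
\cB(u,w)=B(u,w)+B(w,u)=\mathbb P\,\nabla\cdot(u\otimes w+w\otimes u).
\]
We write $\nabla^\perp=(-\partial_2,\partial_1)$, and $P_\kappa$ for the projection onto $E_\kappa$. Every smooth $v\in H$ is a steady solution for the force $f=-\nu\Delta v+B(v,v)$. We use without comment the global existence and regularity theory of the two-dimensional equations \cite{Te}.

\begin{defn}\label{def}
Let $E\subset H$ be a finite-dimensional space of smooth fields. A smooth steady solution $v$ is {\em $E$-stabilizable} if for every $\delta>0$ there is a $C^\infty$ neighborhood of $v$ such that, for every initial datum in it, some control $\eta\in L^2_{\rm loc}([0,\infty);E)$ gives $\sup_{t\ge0}\|u(t)-v\|\le\delta$.
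\end{defn}

This is a very weak requirement. It asks for no convergence and no bound on $\eta$. It is met whenever some feedback with values in $E$ makes $v$ Lyapunov stable, even if that feedback is nonlinear, discontinuous or time-dependent, has memory, or observes the whole state.

The sufficient condition is the argument of \cite{AT}, which we include for comparison.

\begin{thm}\label{thm:AT}
Let $v$ be a smooth steady solution with $\|\nabla v\|_{L^\infty}\le\alpha$, and let $\nu\kappa^2\ge2\alpha$. Then every solution of \eqref{NS} with $\eta=-2\alpha P_\kappa(u-v)$ satisfies $\|u(t)-v\|\le e^{-\alpha t}\|u(0)-v\|$.
\end{thm}

\begin{proof}
For $w=u-v$ we have
\[
\frac12\frac{d}{dt}\|w\|^2+\nu\|\nabla w\|^2+2\alpha\|P_\kappa w\|^2=-(B(w,v),w)\le\alpha\|w\|^2 ,
\]
and $\nu\|\nabla w\|^2\ge2\alpha\|w-P_\kappa w\|^2$. Gronwall's inequality gives the result.
\end{proof}

\section{An unstable shear flow with a stagnant strip}\label{sec:shear}

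In this section and the next we work on the cell
\[
\T_0=(\R/\tfrac{8\pi}{3}\Z)\times(\R/2\pi\Z),\qquad\hbox{with frequency lattice}\quad \Lambda=\tfrac34\Z\times\Z .
\]
A field is {\em odd} if it is fixed by the reflection $w(x)\mapsto-w(-x)$. This reflection is a symmetry of $B$. For an odd profile $U$ let
\[
S=(U(x_2),0),\qquad L_\nu=\nu\Delta-\cB(S,\cdot),\qquad \nu\ge0 .
\]

\subsection{The inviscid problem}

\begin{lem}\label{lem:inviscid}
There are a smooth, odd, $2\pi$-periodic function $U$, vanishing on an interval $(-\ell,\ell)$, and a number $\lambda_0>0$, such that:

{\rm (i)} $\lambda_0$ is the only eigenvalue of $L_0$, acting on smooth fields, with real part at least $\lambda_0/4$;

{\rm (ii)} its smooth odd generalized eigenfunctions are the multiples of one real field $e\ne0$, whose horizontal wave numbers are $\pm3/4$.
\end{lem}

\begin{proof}
The operator $L_0$ preserves the horizontal wave number $k\in\frac34\Z$, and vanishes for $k=0$. For $k\ne0$ write $y=x_2$, $w=\nabla^\perp(\psi(y)e^{ikx_1})$, $A_k=k^2-\partial_y^2$ and $\omega=A_k\psi$. Then $L_0$ acts on $\omega$ as $-ikM_k$, where
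\[
M_k=U+U''A_k^{-1}.
\]
Since $H^1(\R/2\pi\Z)$ is an algebra, $M_k$ is bounded on $H^{-1}(\R/2\pi\Z)$ and depends continuously, in norm, on $U\in H^1$. For smooth $U$ it is a compact perturbation of multiplication by $U$. Its non-real spectrum therefore consists of isolated eigenvalues of finite multiplicity, and the generalized eigenfunctions are smooth.

\medskip\noindent{\em Step 1: the profile $\sin y$.}
Here $M_k=(\sin y)J$, where $J=1-A_k^{-1}$ has symbol $J_n=1-(k^2+n^2)^{-1}$. Thus $M_k$ is symmetric for the Hermitian form $\int J\omega\,\overline{\omega'}\,dy$. Consequently this form vanishes identically on the sum of the generalized eigenspaces of the upper half-plane, and likewise for the lower half-plane. If $|k|\ge3/2$, the form is positive definite, so there are no non-real eigenvalues. If $|k|=3/4$, it is positive definite on a subspace of codimension one, so each half-plane contains at most one eigenvalue, counted with algebraic multiplicity.

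To see that there is one, let $k=3/4$ and use the continued fraction of Meshalkin and Sinai \cite{MS}. For $s>0$, the equation $s\omega=-ikM_k\omega$ reads
\[
a_ng_n=g_{n+1}-g_{n-1},\qquad g_n=J_n\widehat\omega_n,\qquad a_n=\frac{2s}{kJ_n}.
\]
We have $a_0=-18s/(7k)$, and $a_n>2s/k$ for $n\ne0$. For $n\ge1$, the positive continued fractions $d_n=1/(a_n+d_{n+1})$ converge locally uniformly in $s$, and $d_nd_{n+1}\le(1+a_na_{n+1})^{-1}$. Put $g_0=1$, $g_n=-d_ng_{n-1}$ and $g_{-n}=(-1)^ng_n$. This sequence decays exponentially, and it solves the recurrence provided that $d_1=9s/(7k)$. Now
\[
\frac{a_2}{1+a_1a_2}\le d_1\le\frac1{a_1},
\]
so $d_1-9s/(7k)$ is positive for small $s$ and negative for large $s$. It has a zero $\lambda_*>0$.

\medskip\noindent{\em Step 2: flattening.}
Let $\chi$ be a smooth even cutoff, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. On $[-\pi,\pi]$, define the odd function $\vartheta$ by $\vartheta'=c_\ell(1-\chi(y/\ell))$, where $c_\ell$ is fixed by $\vartheta(\pi)=\pi$. Then $U=\sin\vartheta$ extends to a smooth odd periodic function that vanishes on $(-\ell,\ell)$, and $U\to\sin y$ in $H^1$ as $\ell\to0$. Moreover $U''=\mu+O(1)$, where $\mu=\vartheta''\cos\vartheta$ satisfies
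\[
\mu U\ge0,\qquad \int|\mu|\,dy\le C,\qquad |U|\le C\ell\ \hbox{ on }\operatorname{supp}\mu .
\]

Put $\gamma=\lambda_*/8$. We claim that there is a $K$, independent of small $\ell$, such that for $|k|\ge K$ no eigenvalue $c=c_r+ic_i$ of $M_k$ has $|kc_i|\ge\gamma$. Given such an eigenvalue, normalize $\int(|\psi'|^2+k^2|\psi|^2)\,dy=1$. The eigenvalue equation gives $\int U''|\psi|^2(U-c)^{-1}dy=-1$. The bounded part of $U''$ contributes at most $C/(k^2|c_i|)\le C/|k|$. Hence
\begin{equation}\label{ray}
\int\frac{\mu|\psi|^2}{U-c}\,dy=I_1-\overline c\,I_0=-1+O(|k|^{-1}),\qquad
I_j=\int\frac{\mu\, U^j|\psi|^2}{|U-c|^2}\,dy .
\end{equation}
Since $I_1\ge0$, for large $|k|$ the real and imaginary parts give $c_rI_0\ge1/2$ and $|c_iI_0|\le C/|k|$. Therefore $|c_r|\ge\gamma/(2C)$. For small $\ell$ it follows that $|U-c|\ge\gamma/(4C)$ on $\operatorname{supp}\mu$. The left side of \eqref{ray} is then $O(\|\psi\|_{L^\infty}^2)=O(|k|^{-1})$, which is impossible for large $|k|$. This proves the claim.

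Only finitely many $k$ remain, and for these we use the norm continuity of $M_k$ and Step 1. For small $\ell$, the eigenvalues of $L_0$ with real part at least $\gamma$ consist of one simple eigenvalue near $\lambda_*$ for each of $k=\pm3/4$. The reflection exchanges $k$ and $-k$, so the two eigenvalues coincide, and the odd part of their two-dimensional eigenspace is one-dimensional. Complex conjugation also exchanges $k$ and $-k$, so their common value $\lambda_0$ is real and $e$ can be taken real. Finally, $\lambda_0/4\ge\gamma$ for small $\ell$.
\end{proof}

\subsection{Small viscosity}

We fix this profile, and put
\[
\Sigma=\{s\in\mathbb C:\ \re s\ge\lambda_0/4,\ |s-\lambda_0|\ge\lambda_0/4\},\qquad R_\nu(s)=(s-L_\nu)^{-1}.
\]
General results on unstable spectra in the inviscid limit can be found in \cite{SF}. For a shear flow, the uniform bounds that we need have a short direct proof. We denote by $D\varphi$ the symmetric part of $\nabla\varphi$.

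\begin{lem}\label{lem:viscous}
For every $j\in\Z$, the operators $R_\nu(s)$ are bounded on $H^j$ uniformly for $s\in\Sigma$ and small $\nu>0$. The Riesz projection $\Pi_\nu$ of $L_\nu$ for the disc $|s-\lambda_0|<\lambda_0/4$ has rank one on odd fields. Along a sequence $\nu\to0$, the fields $\Pi_\nu^*e$ converge in $C^\infty$ to a real odd field $\varphi_0$, and $D\varphi_0$ does not vanish identically in the strip $|x_2|<\ell$.
\end{lem}

\begin{proof}
Let $T=s-\nu\Delta+U\partial_1$, with $\re s\ge\lambda_0/4$ and $0\le\nu\le1$. The energy inequality bounds $T^{-1}$ uniformly on $L^2$. Since $[\partial_1,T]=0$ and $[\partial_2,T]=U'\partial_1$, induction on the number of $x_2$-derivatives bounds it uniformly on $H^j$ for $j\ge0$. Duality gives the same for $j<0$.

If $(s-L_\nu)w=g$, then
\[
Tw+(U'w_2,0)+\nabla p=g,\qquad \Delta p=-2U'\partial_1w_2,\qquad
T\Delta w_2=U''\partial_1w_2+\Delta g_2 .
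\]
The last equation gives $\|w_2\|_j\le C_j(\|g\|_j+\|w_2\|_{j-1})$. The first two then give
\begin{equation}\label{apriori}
\|w\|_j\le C_j\big(\|g\|_j+\|w\|_{j-1}\big).
\end{equation}
In particular, distributional eigenfunctions with $\re s\ge\lambda_0/4$ are smooth, also when $\nu=0$.

Suppose that $\nu_n\to0$, $s_n\in\Sigma$, $\|w_n\|_j=1$ and $\|(s_n-L_{\nu_n})w_n\|_j\to0$. A subsequence of $w_n$ converges in $H^{j-1}$, and by \eqref{apriori} its limit is not zero. As $s_nw_n$ is bounded in $H^{j-2}$, the sequence $s_n$ is bounded. In the limit we obtain an eigenvalue of $L_0$ in $\Sigma$, contrary to Lemma \ref{lem:inviscid}. Since $L_\nu$ has compact resolvent for $\nu>0$, this proves the first assertion.

The identity $R_\nu(s)e=(e+\nu R_\nu(s)\Delta e)/(s-\lambda_0)$ shows that $\Pi_\nu e\to e$, so the rank is at least one. If it exceeded one along a sequence $\nu\to0$, there would be orthonormal odd fields $e_1,e_2$ with
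\[
L_\nu e_1=s_1e_1,\qquad L_\nu e_2=s_2e_2+s_3e_1,\qquad |s_1-\lambda_0|,\ |s_2-\lambda_0|<\lambda_0/4 .
\]
By \eqref{apriori}, $e_1$ is bounded in every $H^j$. Hence $s_3=(e_2,L_\nu^*e_1)$ is bounded, and then $e_2$ is bounded in every $H^j$. Passing to the limit contradicts Lemma \ref{lem:inviscid}.

Thus $\Pi_\nu^*e$ is a real odd eigenfunction of $L_\nu^*$, with horizontal wave numbers $\pm3/4$. By duality it is bounded in every $H^j$ as $\nu\to0$. A subsequential limit $\varphi_0$ is an eigenfunction of $L_0^*$ with $(\varphi_0,e)=\|e\|^2\neq0$, so its eigenvalue is $\lambda_0$. Write $\varphi_0=\re\nabla^\perp(\psi(x_2)e^{ikx_1})$ with $k=3/4$. Then
\[
A_k\big((\lambda_0-ikU)\psi\big)=ikU''\psi .
\]
This is a regular second-order differential equation, which reduces to $\psi''=k^2\psi$ on $(-\ell,\ell)$. If $D\varphi_0$ vanished in the strip, its diagonal entries would give $\psi'=0$ there. Then $\psi$ would vanish on $(-\ell,\ell)$, and hence everywhere, which is false.
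\end{proof}

\section{A steady flow with a one-sided response}\label{sec:flow}

Given a smooth real field $\varphi\in H$, we use the Hermitian form
\[
q(u,w)=\langle u\cdot(D\varphi)\overline w\rangle,\qquad q(w)=q(w,w).
\]
Integration by parts shows that
\begin{equation}\label{Bq}
(\cB(u,w),\varphi)=-2q(u,\overline w).
\end{equation}

\subsection{Spatially uniform motions}

The expression \eqref{positive} below will turn out to be the second-order response of the unstable mode to a uniform oscillation of the fluid in the direction $X$.

\begin{prop}\label{prop:cell}
There are numbers $\nu_0,\lambda,c_0>0$ and nonzero, smooth, real, odd fields $V,\varphi\in H(\T_0)$ with the following properties. Let
\[
L=\nu_0\Delta-\cB(V,\cdot),\qquad f_V=-\nu_0\Delta V+B(V,V).
\]
Then $L^*\varphi=\lambda\varphi$, and $L$ has no spectrum on the line $\re s=\lambda/2$. For every $s$ on this line and every unit vector $X\in\R^2$, with $\partial=X\cdot\nabla$,
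\begin{equation}\label{positive}
\tfrac12(\partial^2f_V,\varphi)+q\big((s-L)^{-1}\partial f_V\big)\ge c_0 .
\end{equation}
\end{prop}

\begin{proof}
{\em Step 1: the flow.}
Choose $x_0$ in the strip $|x_2|<\ell$, and in the interior of the period rectangle centered at the origin, with $D\varphi_0(x_0)\ne0$. The matrix $D\varphi_0$ is symmetric, traceless and even in $x$. So there are two non-parallel unit vectors $n_1,n_2$ such that
\begin{equation}\label{sign}
n_j^\perp\cdot(D\varphi_0)\,n_j^\perp<0\qquad\hbox{near }\pm x_0,\quad j=1,2 .
\end{equation}
Take nonzero smooth even functions $b_1,b_2$ with disjoint compact supports, contained in the strip, in the open rectangle, and in the set where \eqref{sign} holds. Define
\[
\nu_0=\eps^2,\qquad W=\beta\eps^2\sum_{j=1}^2\nabla^\perp\Big(b_j(x)\cos\frac{n_j\cdot x}{\eps}\Big),\qquad V=S+W ,
\]
where $W$ is extended periodically. The field $W$ is odd, and $\|W\|_{L^\infty}+\eps\|\nabla W\|_{L^\infty}\le C\beta\eps$. We shall first fix $\beta>0$ small, and then take $\nu_0$ small along the sequence of Lemma \ref{lem:viscous}. The constants below are independent of $\beta,\eps,s$ and $X$.

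\medskip\noindent{\em Step 2: the spectrum.}
For $s\in\Sigma$, Lemma \ref{lem:viscous} and the energy identity show that $R_{\nu_0}(s)$ and its adjoint map $L^2$ to $H^1$, and hence $H^{-1}$ to $L^2$, with norm at most $C/\eps$. The perturbation $K=L-L_{\nu_0}=-\cB(W,\cdot)$ maps $L^2$ to $H^{-1}$ with norm at most $C\beta\eps$. Therefore
\[
\|R_{\nu_0}K\|_{L^2\to L^2}+\|R_{\nu_0}^*K^*\|_{H^1\to H^1}\le C\beta .
\]
For small $\beta$, the Neumann series shows that $R(s)=(s-L)^{-1}$ exists on $\Sigma$, and that
\[
\|R-R_{\nu_0}\|_{L^2\to L^2}+\|(R^*-R_{\nu_0}^*)e\|_1\le C\beta .
\]
The Riesz projection $\Pi$ of $L$ for the disc $|s-\lambda_0|<\lambda_0/4$ thus has rank one on odd fields. The corresponding eigenvalue $\lambda$ is real, because $L$ is real, and the line $\re s=\lambda/2$ lies in $\Sigma$. The field $\varphi=\Pi^*e$ is smooth, real and odd, and
\begin{equation}\label{phiclose}
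L^*\varphi=\lambda\varphi,\qquad \|\varphi-\varphi_0\|_1\le C\beta+o(1)\quad\hbox{as }\eps\to0 .
\end{equation}

\medskip\noindent{\em Step 3: the two terms of \eqref{positive}.}
Differentiating the definition of $f_V$ gives
\begin{equation}\label{diff}
L\partial V=-\partial f_V,\qquad L\partial^2V=\cB(\partial V,\partial V)-\partial^2f_V .
\end{equation}
The supports of $S$ and $W$ are disjoint, and $\cB$ vanishes on pairs of horizontal shear flows. Hence $f_V=-\eps^2\Delta S-\eps^2\Delta W+B(W,W)$, and \eqref{diff} remains true with $\partial^jW$ in place of $\partial^jV$, up to errors $O(\eps^2)$ in $L^2$.

The leading part of the $j$th term of $W$ is $-\beta\eps\, b_jn_j^\perp\sin(n_j\cdot x/\eps)$. Since $n_j^\perp\cdot n_j=0$ and the supports are disjoint, $W\cdot\nabla W$ is $O(\eps^2)$, with first derivatives $O(\eps)$. The same holds for $\eps^2\Delta W+W$. Thus
\begin{equation}\label{fW}
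\|\partial f_V-\partial W\|\le C\eps .
\end{equation}
Pairing the second identity in \eqref{diff} with $\varphi$, and using \eqref{Bq}, we get
\[
\lambda(\partial^2W,\varphi)=-2q(\partial W)-(\partial^2f_V,\varphi)+O(\eps^2).
\]
One integration by parts, \eqref{phiclose} and \eqref{fW} give $(\partial^2W,\varphi)=(\partial^2f_V,\varphi)+O(\eps)$. Therefore
\begin{equation}\label{first}
\tfrac12(\partial^2f_V,\varphi)=-\frac{q(\partial W)}{1+\lambda}+O(\eps).
\end{equation}

Next write $R(s)\partial f_V=\partial W/(s+1)+r$. By \eqref{diff} and \eqref{fW}, $\|(s-L)r\|\le C\eps$, so $\|r\|\le C\eps$. The energy identity gives $\eps^2\|\nabla r\|^2\le C\|r\|^2+C\eps\|r\|\le C\eps^2$. By Ladyzhenskaya's inequality, $\|r\|_{L^4}\le C\eps^{1/2}$. Since $D\varphi$ is bounded in $L^2$ and $\partial W$ in $L^\infty$,
\begin{equation}\label{second}
q\big(R(s)\partial f_V\big)=\frac{q(\partial W)}{|s+1|^2}+O(\eps^{1/2}).
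\end{equation}

\medskip\noindent{\em Step 4: the sign.}
On the line $\re s=\lambda/2$ we have $|s+1|^2=|s|^2+1+\lambda$. The sum of \eqref{first} and \eqref{second} is therefore
\[
-q(\partial W)\,\frac{|s|^2}{(1+\lambda)|s+1|^2}+O(\eps^{1/2}),
\]
and the fraction is bounded below, since $|s|\ge\lambda/2\ge3\lambda_0/8$. By \eqref{phiclose} and the Riemann--Lebesgue lemma,
\[
-q(\partial W)=-\frac{\beta^2}{2}\sum_{j=1}^2(X\cdot n_j)^2\big\langle b_j^2\,n_j^\perp\cdot(D\varphi_0)n_j^\perp\big\rangle+O(\beta^3)+o(1).
\]
By \eqref{sign}, and because $n_1,n_2$ span the plane, the first term is at least $c\beta^2$ for all unit $X$. Choosing $\beta$, and then $\eps$, small enough proves \eqref{positive}.
\end{proof}

From now on $\nu_0,\lambda,V,\varphi$ and $L$ are fixed.

\subsection{Long waves}

For $k\in\R^2$ let $H_k$ be the space of divergence-free fields with frequencies in $(k+\Lambda)\setminus\{0\}$ and finite mean square. We call it the {\em sector} of $k$. The operator $L$ preserves each sector, and we denote its restriction by $L(k)$. For small $k\ne0$, the mode of frequency $k$ is spanned by
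\[
X_k=\frac{k^\perp}{|k|}\,e^{ik\cdot x}.
\]
Let $L^\circ(k)$ be the compression of $L(k)$ to the orthogonal complement of $X_k$. We also put $Ya=-\cB(V,a)$. As $V$ has zero mean, $YX_k$ is orthogonal to $X_k$. For an operator $A$ we abbreviate
\[
\mathcal R(A,s)=\|(s-A)^{-1}\|_{H^{-1}\to L^2}+|s|\,\|(s-A)^{-1}\|_{L^2\to L^2}.
\]

\begin{prop}\label{prop:bloch}
There are $\rho\in(0,1/20)$ and $c_1,C,n_0>0$ such that the following hold.

{\rm (i)} If $|k|\le6\rho$ and $\re s=\lambda/2$, then $\mathcal R(L(k),s)\le C$ and, for $k\neq0$, $\mathcal R(L^\circ(k),s)\le C$.

{\rm (ii)} If $0<|k|\le2\rho$ and $\re s=\lambda/2$, then
\begin{equation}\label{coercive}
q\big(X_k+(s-L^\circ(k))^{-1}YX_k\big)\ge\frac{c_1}{|s|^2}.
\end{equation}

{\rm (iii)} If $\operatorname{dist}(k,\Lambda)\ge6\rho$, then $L(k)$ has at most $n_0$ eigenvalues with real part at least $\lambda/4$, and for $\re s\ge\lambda/3$,
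\[
\mathcal R(L(k),s)\le C\big(1+\operatorname{dist}(s,\operatorname{spec}L(k))^{-n_0}\big).
\]
\end{prop}

\begin{proof}
After removal of the factor $e^{ik\cdot x}$, both operators are restrictions to invariant subspaces of
\[
\cA_kw=\nu_0(\nabla+ik)^2w-\mathbb P_k\,(\nabla+ik)\cdot(V\otimes w+w\otimes V),
\]
which acts on the fixed space $L^2(\T_0;\mathbb C^2)$. At a frequency $n\in\Lambda\setminus\{0\}$, the multiplier $\mathbb P_k$ is the projection onto $(n+k)^\perp$. At $n=0$ it is the projection onto $k^\perp$ in the case of $L(k)$ with $k\ne0$, and is zero otherwise.

(i) The operator $\cA_k$ is a first-order perturbation of $\nu_0\Delta$. It has compact resolvent, and the required bounds hold for large $|s|$ with $\re s\ge0$, uniformly for bounded $k$. In both cases $\|\cA_k-\cA_0\|_{H^1\to L^2}\le C|k|$. The operator $\cA_0$ equals $L$ on $H(\T_0)$ and induces $\nu_0\Delta$ on the quotient, so it has no spectrum on $\re s=\lambda/2$. For small $k$, the resolvent identity now gives (i), a uniform bound for $(s-\cA_k)^{-1}$ from $L^2$ to $H^1$, and
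\begin{equation}\label{rescont}
|s|\,\big\|(s-\cA_k)^{-1}-(s-\cA_0)^{-1}\big\|_{L^2\to L^2}\le C|k|,\qquad \re s=\lambda/2 .
\end{equation}

(ii) Put $r_k=(s-L^\circ(k))^{-1}L^\circ(k)YX_k$, so that $s(s-L^\circ(k))^{-1}YX_k=YX_k+r_k$. We have $q(X_k)=0$, since $D\varphi$ has zero mean. Moreover, $q(X_k,YX_k)$ is real. Indeed, $V$ and $\varphi$ are real and odd, so $X_k$, $YX_k$ and $D\varphi$ all have real Fourier coefficients. Therefore $|s|^2$ times the left side of \eqref{coercive} equals
\begin{equation}\label{Hk}
\lambda\,q(X_k,YX_k)+2\re\big[s\,q(X_k,r_k)\big]+q(YX_k+r_k).
\end{equation}
Freeze $X=k^\perp/|k|$. By \eqref{rescont}, the quantity \eqref{Hk} differs by $O(|k|)$, uniformly in $s$, from its value at $k=0$. There $X_k$ becomes $X$ and $YX_k$ becomes $-\partial V$, while by \eqref{diff} $r_k$ becomes $r=(s-L)^{-1}\partial f_V$.

We compute this value. For divergence-free $w$, integration by parts gives $2q(X,w)=-\overline{(\partial w,\varphi)}$. Together with \eqref{diff} and \eqref{Bq}, this shows that the first term of \eqref{Hk} becomes
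\[
\tfrac\lambda2(\partial^2V,\varphi)=-q(\partial V)-\tfrac12(\partial^2f_V,\varphi).
\]
Differentiating the equation for $r$ gives $(s-L)\partial r+\cB(\partial V,r)=\partial^2f_V$. Since $-\overline s=s-\lambda$, the second term becomes
\[
\re\big[(s-\lambda)(\partial r,\varphi)\big]=(\partial^2f_V,\varphi)+2\re q(r,\partial V).
\]
The third becomes $q(\partial V)-2\re q(r,\partial V)+q(r)$. The sum of the three is $\frac12(\partial^2f_V,\varphi)+q(r)$, which is at least $c_0$ by \eqref{positive}. This proves (ii), with $c_1=c_0/2$, for small $\rho$.

(iii) Modulo $\Lambda$, the vectors $k$ in question form a compact set on which $\cA_k$ is continuous, and only bounded $s$ need be considered. In $\re s>0$ the spectra of $\cA_k$ and $L(k)$ coincide. Near any given $k$, choose a contour in this half-plane which avoids the spectrum and encloses the relevant bounded part of $\re s\ge\lambda/4$. The Riesz projection is continuous in $k$ and has constant finite rank. On its range, Cramer's rule gives the stated bound in $L^2$. On its kernel, Cauchy's formula gives a uniform bound. The bound from $H^{-1}$ follows by the resolvent identity with one fixed large value of $s$. A finite covering completes the proof.
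\end{proof}

\section{The optimal number of controllers}\label{sec:nonlinear}

We now view $V$ on the large torus $\T_m=(\R/8\pi m\Z)^2$, $m\ge2$, whose frequency lattice $(4m)^{-1}\Z^2$ contains $\Lambda$. The space $H(\T_m)$ is the sum of $O(m^2)$ sectors, and these are orthogonal both in $L^2$ and for $q$. The space $E_\rho$ of fields on $\T_m$ with frequencies $|k|\le\rho$ has dimension of order $m^2$. We allow a disturbance $g$ of the force, so that $w=u-V$ solves
\begin{equation}\label{weq}
w'=Lw-B(w,w)+\eta+g,\qquad \eta\in L^2_{\rm loc}([0,\infty);E_\rho).
\end{equation}

\begin{prop}\label{prop:drift}
There is a number $p_0$ such that the following holds for every $m\ge2$. Let $w$ be a real solution of \eqref{weq} with $\sup_{t\ge0}\|w(t)\|\le m^{-p_0}$, and let $\sigma=\|w(0)\|_6+\sup_{t\ge0}\|g(t)\|_5$ be finite. Then
\begin{equation}\label{drift}
(w(0),\varphi)+\int_0^\infty e^{-\lambda t}(g,\varphi)\,dt\le m^{p_0}\sigma^{3/2}.
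\end{equation}
\end{prop}

\begin{proof}
Assume that $\sup_t\|w\|\le\delta$. In this proof $C$ denotes numbers that are bounded by a fixed power of $m$, and that do not depend on $\delta,\sigma,\eta$ or $w$. The constants in the Sobolev and product inequalities on $\T_m$ are of this kind. We shall require $\delta$ to be small in terms of finitely many such numbers, so $\delta=m^{-p_0}$ is admissible for large $p_0$. We may assume $\sigma\le\delta$, since otherwise the left side of \eqref{drift} is at most $C\sigma\le C\delta^{-1/2}\sigma^{3/2}$.

Let $Q=I-P_{2\rho}$ and $\cL=QLQ$, and put
\[
a=P_{2\rho}w,\qquad a_2=(P_{2\rho}-P_\rho)w,\qquad z=Qw .
\]
On the range of $Q$, the operator $\cL$ equals $L^\circ(k)$ in the sectors with $0<|k|\le2\rho$, and $L(k)$ in all others. We have
\begin{equation}\label{zeq}
z'=\cL z+Ya-QB(a,a)-\cN+Qg,\qquad \cN=Q\big(\cB(a,z)+B(z,z)\big).
\end{equation}

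\medskip\noindent{\em Step 1: regularity.}
The control does not appear in \eqref{zeq}. As long as $\|w\|_6\le1$, the $H^6$ energy estimate gives
\[
\frac12\frac{d}{dt}\|z\|_6^2+\nu_0\|z\|_7^2\le C\|z\|_7\big(\|z\|_6+\delta\big).
\]
We interpolate $\|z\|_6$ between $\|z\|_7$ and $\|z\|\le\delta$ to obtain $\frac{d}{dt}\|z\|_6^2+\nu_0\|z\|_6^2\le C\delta^2$. A continuity argument then shows that
\begin{equation}\label{H6}
\|w(t)\|_6\le C\delta\le\tfrac12 .
\end{equation}
The control does not appear in the equation for $a_2$ either, so $\|z'\|+\|a_2'\|\le C\delta$.

We have no bound on $a'$, and the drift will only control a time primitive of $a$. We therefore define
\[
\xi'+\xi=a,\qquad \xi(0)=0,\qquad h=\|\xi\|+\|z\| .
\]
For small $\delta$, the function $h$ is at most $1$ and is $1$-Lipschitz on $[0,\infty)$. Also, by \eqref{H6},
\begin{equation}\label{Nbound}
\|\cN\|_{-1}\le C\delta h .
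\end{equation}
Extend all these functions, and $g$, by zero to $t<0$. This adds to \eqref{zeq} a Dirac mass at $t=0$ with coefficient $z(0)$. Put
\[
\wn{u}_\gamma^2=\int_\R e^{-2\gamma t}\|u(t)\|^2dt,\qquad \wn{u}=\wn{u}_{\lambda/2},\qquad \Xi=\wn{\xi},\qquad Z=\wn{h}\le1 .
\]
We shall use Plancherel's theorem for the Laplace transform $\widehat u(s)=\int_\R e^{-st}u\,dt$ on lines $\re s=\gamma>0$.

\medskip\noindent{\em Step 2: the linear response.}
Define a real field $\zeta(t)$, $t\in\R$, by
\[
\widehat\zeta=(s-\cL)^{-1}Y\widehat a\qquad\hbox{on }\re s=\lambda/2 .
\]
Only the sectors with $0<|k|\le2\rho$ are involved, so this makes sense by Proposition \ref{prop:bloch}(i). The field $\zeta$ solves $\zeta'=\cL\zeta+Ya$ on $\R$; it need not vanish for $t<0$. Since $\widehat a=(s+1)\widehat\xi$ and $|s|\le|s+1|\le C|s|$, parts (i) and (ii) of that proposition give
\begin{equation}\label{linear}
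\wn{\zeta}\le C\,\Xi,\qquad \int_\R e^{-\lambda t}q(a+\zeta)\,dt\ge c_1\Xi^2 .
\end{equation}
The remainder $r=z-\zeta$ satisfies, apart from the Dirac mass,
\begin{equation}\label{req}
r'=\cL r-QB(a,a)-\cN+Qg .
\end{equation}
Let $F$ be the projection onto the frequencies at distance greater than $6\rho$ from $\Lambda$. It commutes with $\cL$. We estimate $(I-F)r$ and $Fr$ separately.

\medskip\noindent{\em Step 3: sectors near the lattice.}
The frequencies of $B(P_\rho w,P_\rho w)$ have modulus at most $2\rho$, so $Q$ annihilates this term. With $\widetilde\xi=\xi-\frac12(P_{2\rho}-P_\rho)\xi$, it follows that
\[
QB(a,a)=Q\cB(a-\tfrac12a_2,a_2)=(\partial_t+1)\,Q\cB(\widetilde\xi,a_2)-Q\cB(\widetilde\xi,a_2').
\]
This holds on all of $\R$, because $\widetilde\xi(0)=0$. By Step 1, both $\cB(\widetilde\xi,a_2)$ and $\cB(\widetilde\xi,a_2')$ have norm at most $C\delta h$. We take the Laplace transform of \eqref{req}, and use \eqref{Nbound} and Proposition \ref{prop:bloch}(i). The Dirac mass contributes $O(\sigma/|s|)$, which is square integrable on the line. Thus
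\begin{equation}\label{near}
\wn{(I-F)r}\le C(\sigma+\delta Z).
\end{equation}

\medskip\noindent{\em Step 4: the other sectors.}
In these sectors $\cL$ may have eigenvalues on the line $\re s=\lambda/2$. We get around this by showing that their forcing is superlinear in $h$, and by using two neighboring lines.

We have $Fr=Fz$, and $F$ annihilates $Ya$ and $B(a,a)$. Hence $Fz$ is forced only by $-F\cN+Fg$ and by the Dirac mass. Write
\[
F\cN=(\partial_t+1)F\cB(\xi,z)-F\cB(\xi,z')+FB(z,z),
\]
and substitute \eqref{zeq} for $z'$. The frequencies of $Ya-QB(a,a)$ lie within $4\rho$ of $\Lambda$, so $F\cB(\xi,Ya-QB(a,a))=0$. All the other terms are bounded in $L^2$ by $C(h\|z\|_3+\sigma)$. Since $\|z\|_3\le\|z\|^{1/2}\|z\|_6^{1/2}$, we obtain
\[
F\cN=(\partial_t+1)\cN_1+\cN_2,\qquad \|\cN_1\|+\|\cN_2\|\le C\big(\delta^{1/2}h^{3/2}+\sigma\big),
\]
where $\cN_1,\cN_2$ vanish for $t<0$.

By Proposition \ref{prop:bloch}(iii), on the range of $F$ the operator $\cL$ has $O(m^2)$ eigenvalues with real part at least $\lambda/4$. We can therefore choose $\theta\in[1/6,1/3]$ such that both lines $\re s=\gamma_\pm:=(1\pm\theta)\lambda/2$ are at distance at least $cm^{-2}$ from its spectrum there. On these lines the resolvent bound is polynomial in $m$, so
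\begin{equation}\label{farpm}
\wn{Fz}_{\gamma_\pm}\le C\big(\sigma+\delta^{1/2}I_\pm^{1/2}\big),\qquad
I_\pm=\int_0^\infty e^{-(1\pm\theta)\lambda t}h^3\,dt .
\end{equation}

We claim that $I_\pm\le CZ^{2(1\pm\theta)}$. We may assume $Z>0$. For $I_-$, split the integral at the time $t_*\ge0$ defined by $e^{-\lambda t_*}=Z^2$. Since $h\le1$,
\[
I_-\le e^{\theta\lambda t_*}Z^2+Ce^{-(1-\theta)\lambda t_*}\le CZ^{2(1-\theta)}.
\]
For $I_+$, the Lipschitz bound gives $h(t)^3\le3\int_t^{t+1}h^2\le CZ^2e^{\lambda t}$. As $3\theta\le1$, this implies $h\le h^{3\theta}\le CZ^{2\theta}e^{\theta\lambda t}$, and hence $I_+\le CZ^{2(1+\theta)}$. This proves the claim.

Because $\gamma_-+\gamma_+=\lambda$, the Cauchy--Schwarz inequality and \eqref{farpm} yield
\begin{align*}
\wn{Fz}^2&\le C\big(\sigma+\delta^{1/2}Z^{1-\theta}\big)\big(\sigma+\delta^{1/2}Z^{1+\theta}\big)\\
&\le C\big(\sigma^2+\sigma(\delta Z^2)^{1/3}+\delta Z^2\big)\le C\big(\sigma^{3/2}+\delta Z^2\big).
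\end{align*}
We combine this with \eqref{near} and with $Z\le\Xi+\wn\zeta+\wn r$. For small $\delta$ the result is
\begin{equation}\label{remainder}
Z^2\le C\big(\Xi^2+\sigma^{3/2}\big),\qquad \wn{r}^2\le C\big(\delta\,\Xi^2+\sigma^{3/2}\big).
\end{equation}

\medskip\noindent{\em Step 5: the unstable mode.}
The frequencies of $\varphi$ lie in $\Lambda\setminus\{0\}$, so they have modulus at least $3/4$, and $(\eta,\varphi)=0$. Thus $y=(w,\varphi)$ satisfies $y'=\lambda y+q(w)+(g,\varphi)$. Since $y$ is bounded,
\begin{equation}\label{balance}
y(0)+\int_0^\infty e^{-\lambda t}(g,\varphi)\,dt=-\int_\R e^{-\lambda t}q(w)\,dt .
\end{equation}
For all $t\in\R$ we have $w=a+\zeta+r$, and so
\[
q(w)=q(a+\zeta)+2q(\zeta,r)+q(r)+2q(a,r).
\]
In the last term we integrate by parts, using $\xi(0)=0$:
\[
\int_0^\infty e^{-\lambda t}q(a,r)\,dt=\int_0^\infty e^{-\lambda t}q\big(\xi,(1+\lambda)r-r'\big)\,dt .
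\]
This is legitimate, since $r$ is only tested against finitely many smooth fields. Now insert \eqref{req}. The term $q(\xi,QB(a,a))$ vanishes, because the frequencies of $\xi\otimes QB(a,a)$ have modulus at most $6\rho<3/4$. Moving derivatives onto $(D\varphi)\xi$, we also have $|q(\xi,\cL r)|\le C\|\xi\|\|r\|$ and, by \eqref{Nbound}, $|q(\xi,\cN)|\le C\delta\|\xi\|h$. From \eqref{linear} and \eqref{remainder} we conclude that
\begin{align*}
\int_\R e^{-\lambda t}q(w)\,dt&\ge c_1\Xi^2-C\,\Xi\big(\wn r+\delta Z+\sigma\big)-C\wn r^2\\
&\ge\Big(\frac{c_1}2-C\delta\Big)\Xi^2-C\sigma^{3/2}\ge-C\sigma^{3/2},
\end{align*}
provided $\delta$ is small. Together with \eqref{balance}, this proves \eqref{drift}.
\end{proof}

We return to the torus $\T$ and to an arbitrary viscosity $\nu$. With $M=4m$, the change of variables
\begin{equation}\label{scale}
u(x,t)=\frac{\nu M}{\nu_0}\,\widetilde u\Big(Mx,\frac{\nu M^2}{\nu_0}\,t\Big)
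\end{equation}
maps solutions on $\T_m$ with viscosity $\nu_0$ to solutions on $\T$ with viscosity $\nu$. It maps $E_\rho$ to $E_{\rho M}$, and $V$ to a steady flow $v_m$ with Reynolds number
\begin{equation}\label{Rm}
{\rm R}_m:=\frac{\|\nabla v_m\|_{L^\infty}}{\nu}=\frac{\|\nabla V\|_{L^\infty}}{\nu_0}\,M^2 .
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\nu,\alpha>0$ and $1\le\kappa\le c\sqrt{\alpha/\nu}$. Then there are a smooth force $f$, a smooth steady solution $v$ of \eqref{NS} with $\|\nabla v\|_{L^\infty}\le\alpha$, a smooth nonzero field $\varphi\in H$, and $\delta,C>0$, such that every solution of \eqref{NS} with a control $\eta\in L^2_{\rm loc}([0,\infty);E_\kappa)$ and $u(0)\in H^6$ obeys
\begin{equation}\label{main}
\sup_{t\ge0}\|u(t)-v\|\le\delta\quad\Longrightarrow\quad (u(0)-v,\varphi)\le C\|u(0)-v\|_6^{3/2}.
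\end{equation}
In particular, $v$ is not $E_\kappa$-stabilizable. Consequently, for $\alpha/\nu\ge c^{-2}$, the least dimension of a space $E_\kappa$ that stabilizes all smooth steady flows with $\|\nabla v\|_{L^\infty}\le\alpha$ lies between two absolute constant multiples of $\alpha/\nu$.
\end{thm}

\begin{proof}
Take $m=\lceil\kappa/(4\rho)\rceil$, so that $m\ge2$ and $\kappa\le\rho M\le2\kappa$. Let $v=v_m$, and replace $\varphi$ by $\varphi(Mx)$. By \eqref{Rm}, we have $\|\nabla v\|_{L^\infty}\le\alpha$ if
\[
c=\frac\rho2\Big(\frac{\nu_0}{\|\nabla V\|_{L^\infty}}\Big)^{1/2}.
\]
Since $E_\kappa\subset E_{\rho M}$, the implication \eqref{main} is Proposition \ref{prop:drift} with $g=0$, rescaled by \eqref{scale}. If $w_0$ is smooth and $(w_0,\varphi)>0$, its conclusion fails for $u(0)=v+\sigma w_0$ and all small $\sigma>0$. So the solution leaves the ball for every control. The last assertion follows from this and Theorem \ref{thm:AT}.
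\end{proof}

\subsection*{Remark 5.1}
There is no conflict with global controllability. The theorem shows that any controlled path from $v+\sigma w_0$ to $v$, in finite or infinite time, makes an excursion of size at least $\delta$, however small $\sigma$ is. The obstruction also persists, quantitatively, when the symmetry of the force is broken. By \eqref{drift} there is a constant $K$ such that, if $f$ is changed by at most $\sigma$ in $H^5$ and $\sigma$ is small, then the solution starting at $v+K\sigma\varphi$ still leaves the same ball under every control.

\subsection*{Remark 5.2}
The Grashof number $G=\|f\|/\nu^2$ of $v_m$ is a constant multiple of $m^3$. Hence, for these flows, a number of low modes of order $G^{2/3}$ is both necessary and sufficient. This is the order of the classical lower bound on the dimension of the attractor, which also comes from a flow of small period \cite{Liu}. Up to a logarithm, it is also the order of the upper bound in \cite{CFT}.

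\section{General smooth controllers}\label{sec:general}

We now let the control take values in an arbitrary fixed finite-dimensional space of smooth fields. This includes smooth controllers supported in a small subdomain. Such fields may contain all frequencies, so they can act on the unstable mode directly. The next theorem shows that this action is too weak to give any bound that is polynomial in the Reynolds number. By contrast, the feedback of Theorem \ref{thm:AT} allows no amplification at all.

\begin{thm}\label{thm:gen}
Let $\nu>0$, let $v_m$ and ${\rm R}_m$ be as in \eqref{Rm}, and let $p_0$ be the absolute constant of Proposition \ref{prop:drift}. Let $E\subset H(\T)$ be any finite-dimensional space of smooth fields, and let $n\ge1$. For all sufficiently large $m$ there is a smooth $u_0\in H$ with
\[
\|u_0-v_m\|_n\le{\rm R}_m^{-n}\,\|v_m\|
\]
such that, for every control $\eta\in L^2_{\rm loc}([0,\infty);E)$, the solution of \eqref{NS} with the force of $v_m$ and initial datum $u_0$ satisfies
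\[
\sup_{t\ge0}\|u(t)-v_m\|\ge{\rm R}_m^{-p_0}\,\|v_m\| .
\]
\end{thm}

\begin{proof}
We work on $\T_m$, where $E$ becomes the space $E'$ of fields $e(x/M)$, $e\in E$. Let $\epsilon_m$ denote quantities that decay faster than every power of $m$. Since $E$ is finite-dimensional and consists of smooth fields,
\[
\|(I-P_\rho)e\|_7\le\epsilon_m\|e\|,\qquad e\in E' .
\]
For large $m$ there is thus a linear map $\Theta$ from $E_\rho$ into the range of $I-P_\rho$ such that
\[
e=P_\rho e+\Theta P_\rho e\quad\hbox{for }e\in E',\qquad \|\Theta\|_{L^2\to H^7}\le\epsilon_m .
\]
We take $\Theta$ to be zero on the orthogonal complement of $P_\rho E'$.

Let $\delta=m^{-p_0}$ and $p>2p_0$. Let $w=u-V$ be a controlled solution with $w(0)=m^{-p}\varphi$, and suppose that $\sup_t\|w\|\le\delta/2$. Put $b=\Theta P_\rho w$ and $\widetilde w=w-b$. Then $\widetilde w(0)=w(0)$, $\|b\|_7\le\epsilon_m$ and $\|\widetilde w\|\le\delta$. Since $\eta-\Theta P_\rho\eta=P_\rho\eta$, the field $\widetilde w$ solves \eqref{weq} with the control $P_\rho\eta$ and the disturbance
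\[
g=Lb-\cB(\widetilde w,b)-B(b,b)-\Theta P_\rho\big(Lw-B(w,w)\big).
\]
This expression does not contain $\eta$. As long as $\|\widetilde w\|_6\le1$ we have $\|g\|_5\le\epsilon_m$. On such a time interval, Step 1 of the proof of Proposition \ref{prop:drift} gives $\|\widetilde w\|_6\le1/2$. By continuity, both bounds hold for all time. Now \eqref{drift} gives
\[
m^{-p}\|\varphi\|^2\le\epsilon_m+Cm^{p_0-3p/2},
\]
with $C$ independent of $m$. This is false for large $m$. Hence $\sup_t\|w\|>m^{-p_0}/2$ for every control.

Finally we undo the scaling \eqref{scale}. Relative to $\|v_m\|$, the initial perturbation has $H^n$ norm $O(m^{n-p})$, and the excursion is at least a constant times $m^{-p_0}$. Since ${\rm R}_m$ is a constant multiple of $m^2$, it suffices to take $p>\max(2p_0,3n)$.
\end{proof}

\subsection*{Remark 6.1}
Several questions remain open. For a general smooth space $E$ we have proved superpolynomial amplification, but not the exact failure of Definition \ref{def}. Discontinuous controllers, such as the volume elements of \cite{AT}, are not covered. Finally, the proof is two-dimensional. In three dimensions each wave vector has two polarizations, and the real number $q(X_k,YX_k)$ becomes a matrix that need not be symmetric. Its antisymmetric part would add to \eqref{Hk} an indefinite term proportional to $\im s$.

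\end{document}
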